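# Submodular Maximization in $O(\varepsilon^{-1}\log n)$ Adaptive Rounds via Scale-Invariant Optimism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The adaptivity of an algorithm is the number of sequential rounds of queries it makes. To approximate the maximum of a monotone submodular function on $n$ elements within $1-1/e-\varepsilon$, the best bounds we know of are $O(\varepsilon^{-2}\log n)$ rounds under a cardinality constraint and $O(\varepsilon^{-3}\log n\log r)$ rounds under a matroid of rank $r$. We give a polynomial-time algorithm that uses $O(\varepsilon^{-1}\log n)$ rounds for every matroid, and for the multilinear relaxation over every solvable down-closed polytope. For constant $\varepsilon$, this determines the adaptivity of the matroid problem up to a $\log\log n$ factor. It also breaks the $\varepsilon^{-2}$ barrier, already for a cardinality constraint. The method comes from scale-invariant learning in games: we run an optimistic learner on gradients clipped at doubling thresholds, and cancel their variation with the negative term of the regret bound. Two new ingredients make this possible. One is a stability inequality that holds for all monotone submodular functions. The other is a second negative term, produced by the clipping itself.

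## 1 Introduction

Greedy and continuous greedy algorithms maximize a monotone submodular function within a factor $1-1/e$ under cardinality and matroid constraints (Nemhauser et al., 1978; Calinescu et al., 2011). No better ratio is possible with polynomially many value queries (Nemhauser and Wolsey, 1978). These algorithms are highly sequential, which is costly when the function is expensive to evaluate.

Balkanski and Singer (2018) therefore proposed counting *adaptive rounds*, each consisting of polynomially many simultaneous queries. They proved that any constant approximation needs $\Omega(\log n/\log\log n)$ rounds, even under a cardinality constraint. For that constraint, several groups soon obtained the ratio $1-1/e-\varepsilon$ in $O(\varepsilon^{-2}\log n)$ rounds. The algorithms for matroids and packing constraints need a second logarithmic factor, and those for matroids also need a third power of $1/\varepsilon$ (Table 1).

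This leaves two questions. *Do $O(\log n)$ rounds suffice under a matroid constraint? Can the factor $\varepsilon^{-2}$ be lowered, even under a cardinality constraint?*

First-order methods are a natural candidate. A gradient costs one round, and these methods converge at rate $1/T$ on smooth problems. The obstacle is scale. A single element may be worth as much as the whole optimum, or a $1/r$ fraction of it, and its marginal value changes during the run. A step size that is safe for the largest marginal value leads to a round bound polynomial in $r$.

Tsuchiya, Luo and Ito (2026) met a related obstacle in learning in games, where the $1/T$ rates of optimistic algorithms had relied on a known utility scale. They showed that the negative term in the optimistic regret bound can cancel the gradient variation without this knowledge. For general-sum games they achieve this by clipping gradients at a threshold that moves through powers of two. We adapt this idea to answer both questions.

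**Table 1.** Rounds of value queries for a $(1-1/e-\varepsilon)$-approximation with a monotone objective. Constants, and factors of $\log(1/\varepsilon)$ in earlier bounds, are omitted.

| Reference | Constraint | Rounds |
|---|---|---|
| Balkanski et al. (2019a); Ene and Nguyen (2019); Fahrbach et al. (2019); Chekuri and Quanrud (2019a) | cardinality | $\varepsilon^{-2}\log n$ |
| Balkanski et al. (2019b); Chekuri and Quanrud (2019b) | matroid of rank $r$ | $\varepsilon^{-3}\log n\log r$ |
| Ene et al. (2019) | matroid | $\varepsilon^{-3}\log^2 n$ |
| Ene et al. (2019) | $m$ packing constraints (fractional) | $\varepsilon^{-2}\log n\log m$ |
| **This work (Corollary 3)** | cardinality or matroid | $\varepsilon^{-1}\log n$ |
| **This work (Theorem 2)** | any solvable down-closed polytope (fractional) | $\varepsilon^{-1}\log n$ |

### 1.1 Contributions of this paper

**Theorem 1** (Informal version of Theorem 2 and Corollary 3). *A monotone submodular function can be maximized within $1-1/e-\varepsilon$ under any matroid constraint, in polynomial time and with $O(\varepsilon^{-1}\log n)$ adaptive rounds of value queries. The same holds for its multilinear extension over any solvable down-closed polytope.*

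To our knowledge, this is the first $O(\log n)$-round guarantee with a near-optimal ratio for matroids. It is also the first polylogarithmic-round guarantee whose dependence on $1/\varepsilon$ is subquadratic. The bound does not depend on the number of inequalities describing the polytope. Three steps lead to it.

**Clipping at all doubling thresholds.** The doubling clipping of Tsuchiya et al. (2026) keeps one threshold and raises it over time, so it pays for the largest gradient ever seen. Here that would cost a factor $r$, as the example $f(S)=\min\{|S|,1\}$ shows. We instead give each element $O(\log n)$ copies, one for each power-of-two threshold, and let the copies compete. By submodularity, the optimum can be represented by copies whose thresholds sum to $O(\mathrm{OPT})$ (Lemma 2).

**Stability without a smoothness parameter.** We prove that the non-oblivious gradient of any monotone submodular function satisfies a Hellinger-type Lipschitz inequality with an absolute constant (Lemma 3). The inequality remains valid when coordinates drop by arbitrarily large factors.

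**A second negative term.** Moving a clipped copy can change the other gradients by more than the usual negative term pays for. However, a clipped copy also earns more than the learner credits it with. This surplus pays for the difference (Lemma 5).

From Tsuchiya et al. (2026) we take the combination of optimism, doubling thresholds and negative terms. We do not need their path-length learning rate, because each threshold fixes the learning rate of its copy.

### 1.2 Additional related work

Li et al. (2020) proved that $T<n^{c}$ rounds, for some constant $c>0$, cannot beat the ratio $1-1/e-\Omega(\min\{1/T,\log^2 n/T^3\})$ under a cardinality constraint. Some polynomial dependence on $1/\varepsilon$ is thus unavoidable.

Non-oblivious objectives go back to Filmus and Ward (2014). The continuous version we use, and the unclipped form of inequality (4) below, are due to Zhang et al. (2022). Gradient methods for submodular maximization were analyzed by Hassani et al. (2017). The rates in these last two works depend on a smoothness constant and a diameter.

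Regret bounds with negative terms, known as RVU bounds, come from Rakhlin and Sridharan (2013) and Syrgkanis et al. (2015). Our update has the reflected form of Malitsky and Tam (2020). Gradient clipping for unknown scales appears in Cutkosky (2019). Weighted entropies and multiple copies of an expert appear in Bubeck et al. (2017) and Chen et al. (2021).

For packing linear programs, Allen-Zhu and Orecchia (2015) combined gradient truncation with multiplicative smoothness. Diakonikolas and Kornowski (2026) recently reduced the parallel dependence on the accuracy from $\varepsilon^{-2}$ to $\varepsilon^{-1}$ for those programs. There the objective is linear and the difficulty lies in the constraints.

## 2 Preliminaries

**Notation and conventions.** Inequalities between vectors are coordinatewise, and $\mathbf e_i$ is the $i$-th unit vector. We write $f(i\mid S)=f(S\cup\{i\})-f(S)$. Running times count arithmetic operations on real numbers.

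### 2.1 Submodular maximization in adaptive rounds

Let $f:2^{[n]}\to\mathbb R_{\ge0}$ be monotone and submodular, so that $0\le f(i\mid S')\le f(i\mid S)$ whenever $S\subseteq S'$. Its multilinear extension $F(x)$ is the expected value of $f$ on a set that contains each $i$ independently with probability $x_i$.

Let $\mathcal K\subseteq[0,1]^n$ be a polytope. We assume that it is *down-closed*, meaning that $0\le x'\le x\in\mathcal K$ implies $x'\in\mathcal K$. We also assume that it is *solvable*, meaning that linear functions can be maximized over it in polynomial time. An algorithm uses $T$ *adaptive rounds* if its queries to $f$ form $T$ batches, each chosen using only the answers to earlier batches.

Define
$$
\mathrm{OPT}=\max_{x\in\mathcal K}F(x),\quad d_i=\max_{x\in\mathcal K}x_i,\quad M=\max_i d_if(\{i\}),\quad r=\max_{x\in\mathcal K}\sum_i\frac{x_i}{d_i}.
$$
We assume $f(\emptyset)=0$, since subtracting $f(\emptyset)$ only makes the guarantee harder to meet. One round reveals all singleton values. We delete the elements with $d_i=0$ or $f(\{i\})=0$, which does not change $\mathrm{OPT}$, and we assume $n\ge2$.

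Then $1\le r\le n$. For a matroid polytope, $d_i=1$ and $r$ is the rank. Since $d_i\mathbf e_i\in\mathcal K$, we have $M\le\mathrm{OPT}$.

### 2.2 The non-oblivious gradient

For $v\in\mathbb R^n_{\ge0}$, let $R(v)$ contain each $i$ independently with probability $1-e^{-v_i}$. Put
$$
\Phi(v)=\mathbb E f(R(v)),\qquad \mu_i(v)=\mathbb E f(i\mid R(v)),\qquad g(v)=\int_0^1e^{z-1}\mu(zv)\,dz .
$$
Differentiating gives $\nabla\Phi=\mu$. Each $\mu_i$ is positive and nonincreasing in every coordinate, so the same holds for $g_i$. Monotonicity of $f$ gives $\Phi\le F$ on $[0,1]^n$.

**Lemma 1.** *Let $v\ge0$ and $H(v)=-\nabla g(v)$.*

*(a) $H(v)$ is symmetric and entrywise nonnegative, and $H(v)v\le2g(v)$.*

*(b) $\int_0^1\mu(zv)\,dz\le e\,g(v)$ and $g(v/2)\le 2e\,g(v)$.*

*(c) $\langle g(v),v\rangle=\Phi(v)-\int_0^1e^{z-1}\Phi(zv)\,dz$.*

*Proof.* We have $H(v)=-\int_0^1ze^{z-1}\nabla^2\Phi(zv)\,dz$, which is symmetric and entrywise nonnegative. Integration by parts gives
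$$
H(v)v=-\int_0^1ze^{z-1}\frac{d}{dz}\mu(zv)\,dz=\int_0^1(1+z)e^{z-1}\mu(zv)\,dz-\mu(v)\le2g(v).
$$
The first claim of (b) follows from $e^{z-1}\ge1/e$. The second follows from the first and $g(v/2)=2\int_0^{1/2}e^{2z-1}\mu(zv)\,dz$. For (c), write $\langle\mu(zv),v\rangle=\frac d{dz}\Phi(zv)$, integrate by parts, and use $\Phi(0)=0$. ∎

## 3 A Scale-Invariant Algorithm for Down-Closed Constraints

### 3.1 Proposed algorithm

**Copies and thresholds.** Let $L=\lceil\log_2n\rceil$. A *copy* is a pair $a=(i,\ell)$ with $i\in[n]$ and $\ell\in\{0,\dots,L\}$. There are $\bar n=n(L+1)$ copies. In sums over $a$, the index $i$ denotes the element of $a$. Each copy has a threshold, an initial mass and a clipped gradient:
$$
B_a=\frac{2^\ell M}{nd_i},\qquad u_a=\frac{d_i}{\bar n},\qquad c_a(x)=\min\{g_i(x),B_a\}.
$$
Since $n\le2^L\le2n$, we have $B_{i,L}\ge f(\{i\})$ and $\langle B,u\rangle\le2M$.

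A vector $y$ indexed by copies represents the point $X(y)$ with $X(y)_i=\sum_\ell y_{i,\ell}$. Let $\widetilde{\mathcal K}=\{y\ge0:X(y)\in\mathcal K\}$. This set contains $u$, because $X(u)$ is the average of the points $d_i\mathbf e_i$. The learner works in
$$
\mathcal Y=\gamma u+(1-\gamma)\widetilde{\mathcal K}\subseteq\widetilde{\mathcal K},
$$
where the small shift keeps the updates well conditioned.

**Optimistic mirror ascent.** We use the weighted entropic divergence
$$
D(y,y')=\sum_aB_a\Big(y_a\log\frac{y_a}{y'_a}-y_a+y'_a\Big).
$$
Thus the learning rate of a copy is inversely proportional to its threshold. For $\varepsilon\in(0,1)$, set
$$
\eta=\frac1{2500},\qquad\gamma=\frac\varepsilon{12},\qquad N=\Big\lceil\frac{200r}{\varepsilon^2}\Big\rceil,\qquad T=\Big\lceil\frac{5000(3\log\bar n+10)}{\varepsilon}\Big\rceil .
$$
We have not tried to optimize the constants.

> **Algorithm 1.** Set $y^1=u$ and $\hat c^{\,0}=0$. For $t=1,\dots,T$:
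>
> 1. Let $x^t=X(y^t)$. Independently for $k\in[N]$, draw $z_k\in[0,1]$ with density $e^{z-1}/(1-1/e)$, and then draw $R_k\sim R(z_kx^t)$.
> 2. In one round of queries, compute $\hat g^t_i=\frac{1-1/e}{N}\sum_kf(i\mid R_k)$ for all $i$.
> 3. Clip: $\hat c^{\,t}_a=\min\{\hat g_i^t,B_a\}$ for every copy $a$.
> 4. Let $J^t(y)=\eta\langle2\hat c^{\,t}-\hat c^{\,t-1},y\rangle-D(y,y^t)$. Find $y^{t+1}\in\mathcal Y$ such that
> $$y^{t+1}\le2y^t,\qquad\langle\nabla J^t(y^{t+1}),\,y-y^{t+1}\rangle\le M/T\quad\text{for all }y\in\mathcal Y.\tag{1}$$
>
> Return $x^\tau$, where $\tau$ is uniform on $[T]$.

The exact maximizer of $J^t$ over $\mathcal Y$ satisfies (1). Appendix B.2 proves this and shows how to find a point satisfying (1) in polynomial time, without querying $f$. Multiplying $f$ by a positive constant multiplies $M$, $B$ and $J^t$ by that constant, so the algorithm is scale-invariant.

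### 3.2 Approximation and adaptivity bounds

**Theorem 2.** *Let $f$ be nonnegative, monotone and submodular, and let $\mathcal K$ be a solvable down-closed polytope. Algorithm 1 returns $x\in\mathcal K$ with*
$$
\mathbb E F(x)\ge(1-1/e-\varepsilon)\,\mathrm{OPT}.
$$
*It uses $O(\varepsilon^{-1}\log n)$ adaptive rounds and $O(nr\varepsilon^{-3}\log n)$ value queries, and runs in time polynomial in $n$ and $1/\varepsilon$.*

**Corollary 3.** *For every matroid, an independent set $S$ with $\mathbb Ef(S)\ge(1-1/e-\varepsilon)\max_{I\text{ independent}}f(I)$ can be found within the same bounds.*

*Proof.* Matroid polytopes are down-closed, and the greedy algorithm makes them solvable. Given $x$ in a matroid polytope, randomized pipage rounding or swap rounding returns in polynomial time an independent set $S$ with $\mathbb Ef(S)\ge F(x)$ for every submodular $f$, and makes no queries to $f$ (Calinescu et al., 2011; Chekuri et al., 2010). Apply this to the output of Theorem 2. ∎

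For constant $\varepsilon$, Corollary 3 matches the lower bound of Balkanski and Singer (2018) up to a factor $O(\log\log n)$.

**Remark 1** (Limitations). We count rounds of queries to $f$ only. Some algorithms in Table 1 also bound the parallel cost of accessing the constraint, or use fewer queries in total. We do not treat non-monotone objectives. Finally, the optimal exponent of $1/\varepsilon$ remains open: it lies between the $1/3$ of Li et al. (2020) and our $1$.

### 3.3 Analysis

**Preliminary lemmas.** The first lemma provides a comparator. Clipping loses nothing against it, and its thresholds have small total weight.

**Lemma 2.** *There is a point $y^\circ\in\mathcal Y$ such that*
$$
\langle B,y^\circ\rangle\le3\,\mathrm{OPT},\qquad D(y^\circ,u)\le(3\log\bar n+2)\,\mathrm{OPT},\tag{2}
$$
*and, for every $x\in\mathcal K$,*
$$
\langle c(x),y^\circ\rangle-\langle g(x),x\rangle\ge(1-1/e-3\gamma)\,\mathrm{OPT}-F(x).\tag{3}
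$$

*Proof.* Let $x^*\in\mathcal K$ attain $\mathrm{OPT}$, and let $O$ contain each $i$ independently with probability $x^*_i$. Put $O_{<i}=O\cap[i-1]$ and $b_i=\mathbb Ef(i\mid O_{<i})\le f(\{i\})$. Telescoping gives $\sum_ix_i^*b_i=\mathrm{OPT}$.

Let $R=R(v)$ be independent of $O$. Monotonicity, telescoping and submodularity give
$$
\mathrm{OPT}-\Phi(v)\le\mathbb E[f(O\cup R)-f(R)]=\sum_ix_i^*\,\mathbb Ef(i\mid R\cup O_{<i})\le\sum_ix_i^*\min\{\mu_i(v),b_i\}.
$$
Set $v=zx$ and integrate against $e^{z-1}dz$, whose total mass is $1-1/e$. The right side integrates to at most $\sum_ix_i^*\min\{g_i(x),b_i\}$. Subtracting Lemma 1(c) yields
$$
\sum_ix_i^*\min\{g_i(x),b_i\}-\langle g(x),x\rangle\ge(1-1/e)\,\mathrm{OPT}-\Phi(x).\tag{4}
$$

Let $\ell(i)$ be the least level with $B_{i,\ell(i)}\ge b_i$. It exists because $B_{i,L}\ge f(\{i\})$, and it satisfies $B_{i,\ell(i)}\le2b_i+M/(nd_i)$. Define $y^*\in\widetilde{\mathcal K}$ by placing mass $x_i^*$ on the copy $(i,\ell(i))$. Since $x_i^*\le d_i$, we have $y^*\le\bar n\,u$ and
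$$
\langle B,y^*\rangle\le2\,\mathrm{OPT}+M\le3\,\mathrm{OPT},\qquad D(y^*,u)\le\langle B,y^*\rangle\log\bar n+\langle B,u\rangle .
$$
Take $y^\circ=\gamma u+(1-\gamma)y^*$. Then (2) follows from $\langle B,u\rangle\le2M$ and convexity. Moreover,
$$
\langle c(x),y^\circ\rangle\ge\langle c(x),y^*\rangle-\gamma\langle B,y^*\rangle\ge\sum_ix_i^*\min\{g_i(x),b_i\}-3\gamma\,\mathrm{OPT}.
$$
Together with (4) and $\Phi\le F$, this proves (3). ∎

The next lemma takes the place of a smoothness assumption. It is proved in Appendix B.1.

**Lemma 3** (Stability). *If $x>0$ and $0\le x'\le2x$, then*
$$
\sum_ix_i'\Big(\sqrt{g_i(x')}-\sqrt{g_i(x)}\Big)^2\le103\sum_ig_i(x)\frac{(x'_i-x_i)^2}{x_i}.
$$

Write $g^t=g(x^t)$ and $c^t=c(x^t)$. We track four nonnegative quantities: the movement $P^t$, the variation $V^t$, the clipping surplus $S^t$ and the sampling error $\nu^t$. They are
$$
P^t=\sum_aB_a\frac{(y_a^{t+1}-y_a^t)^2}{y_a^t},\qquad V^t=\sum_ay_a^t\frac{(\hat c_a^{\,t}-\hat c_a^{\,t-1})^2}{B_a},
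$$
$$
S^t=\sum_ay_a^t(g_i^t-c_a^t),\qquad\nu^t=\sum_ix_i^t\Big(\sqrt{\hat g_i^t}-\sqrt{g_i^t}\Big)^2 .
$$
The following bound is proved in Appendix A.

**Lemma 4** (RVU bound). *For every $y\in\mathcal Y$,*
$$
\sum_{t=1}^T\langle\hat c^{\,t},y-y^t\rangle\le\frac{D(y,u)+2\langle B,y\rangle+M}{\eta}+2\eta\sum_{t=1}^{T-1}V^t-\frac1{8\eta}\sum_{t=1}^{T-1}P^t .
$$

We will use the fact that, for $p,q\ge0$ and $\beta>0$,
$$
|\min\{p,\beta\}-\min\{q,\beta\}|\le2\sqrt\beta\,|\sqrt p-\sqrt q|.\tag{5}
$$
To see this, factor the left side as a difference of squares. The sum of the two square roots is at most $2\sqrt\beta$, and their difference is at most $|\sqrt p-\sqrt q|$ in absolute value.

**Lemma 5** (Movement and surplus pay for variation). *We have $V^1\le2M$, and for $t\ge2$,*
$$
V^t\le1236\,(P^{t-1}+S^{t-1})+12\nu^t+24\nu^{t-1}.
$$

*Proof.* Since $\hat c^{\,0}=0$ and $0\le\hat c^{\,1}\le B$, we have $V^1\le\langle B,u\rangle\le2M$.

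Let $t\ge2$. By (1), $x^t\le2x^{t-1}$. Apply (5), split the difference into three terms, and use Lemma 3 on the middle one:
$$
V^t\le4\sum_ix_i^t\Big(\sqrt{\hat g_i^t}-\sqrt{\hat g_i^{t-1}}\Big)^2\le12\Big(\nu^t+103\sum_ig_i^{t-1}\frac{(x_i^t-x_i^{t-1})^2}{x_i^{t-1}}+2\nu^{t-1}\Big).
$$
The Cauchy–Schwarz inequality over the copies of each element gives
$$
\sum_ig_i^{t-1}\frac{(x_i^t-x_i^{t-1})^2}{x_i^{t-1}}\le\sum_ag_i^{t-1}\frac{(y_a^t-y_a^{t-1})^2}{y_a^{t-1}} .
$$
Now use $g_i^{t-1}\le B_a+(g_i^{t-1}-c_a^{t-1})$. The first summand contributes $P^{t-1}$. The second contributes at most $S^{t-1}$, because $0\le y^t\le2y^{t-1}$ implies $|y_a^t-y_a^{t-1}|\le y_a^{t-1}$. ∎

Let $\mathbb E_t$ denote expectation conditioned on the history before the samples of iteration $t$. This history determines $y^t$.

**Lemma 6** (Sampling). *For every $t\in[T]$, we have $\mathbb E_t\nu^t\le(r/N)\,\mathrm{OPT}$ and*
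$$
\mathbb E_t\langle\hat c^{\,t},y^\circ-y^t\rangle\ge\langle c^t,y^\circ-y^t\rangle-2\sqrt{3r/N}\;\mathrm{OPT}.
$$

*Proof.* The estimate $\hat g_i^t$ averages $N$ independent variables that have mean $g_i^t$ and lie in $[0,M/d_i]$. Its variance is therefore at most $g_i^tM/(d_iN)$, and
$$
\mathbb E_t\Big(\sqrt{\hat g_i^t}-\sqrt{g_i^t}\Big)^2\le\frac{\mathbb E_t(\hat g_i^t-g_i^t)^2}{g_i^t}\le\frac M{d_iN}.\tag{6}
$$
The first claim follows from $\sum_ix_i^t/d_i\le r$ and $M\le\mathrm{OPT}$.

Clipping is concave, so Jensen's inequality gives $\mathbb E_t\langle\hat c^{\,t},y^t\rangle\le\langle c^t,y^t\rangle$. By (5), (6), Cauchy–Schwarz and (2),
$$
\sum_ay_a^\circ\,\mathbb E_t|\hat c_a^{\,t}-c_a^t|\le2\sum_ay_a^\circ\sqrt{\frac{B_aM}{d_iN}}\le2\sqrt{\langle B,y^\circ\rangle\frac{rM}N}\le2\sqrt{3r/N}\;\mathrm{OPT}.
$$
These two bounds give the second claim. ∎

**Proof of Theorem 2.** Lemma 5 and $\eta=1/2500$ give
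$$
2\eta\sum_{t=1}^{T-1}V^t\le4\eta M+2472\eta\sum_{t=1}^{T-2}(P^t+S^t)+72\eta\sum_{t=1}^{T}\nu^t\le M+\sum_{t=1}^{T-1}P^t+\sum_{t=1}^T(S^t+\nu^t).
$$
Insert this into Lemma 4 with $y=y^\circ$. The negative term cancels $\sum_tP^t$, because $1/(8\eta)\ge1$. Using (2) and $M\le\mathrm{OPT}$, we obtain, for every outcome of the samples,
$$
\sum_{t=1}^T\big(\langle\hat c^{\,t},y^\circ-y^t\rangle-S^t\big)\le2500(3\log\bar n+10)\,\mathrm{OPT}+\sum_{t=1}^T\nu^t.\tag{7}
$$

The surplus on the left side is exactly what separates the clipped gain from the true gain, since $\langle c^t,y^t\rangle+S^t=\langle g^t,x^t\rangle$. Hence Lemma 6 and (3) give
$$
\mathbb E_t\langle\hat c^{\,t},y^\circ-y^t\rangle-S^t\ge\Big(1-\frac1e-3\gamma-2\sqrt{3r/N}\Big)\mathrm{OPT}-F(x^t).
$$
Take expectations in (7), divide by $T$, and bound $\mathbb E\nu^t$ by Lemma 6. This yields
$$
\mathbb EF(x^\tau)\ge\Big(1-\frac1e-3\gamma-2\sqrt{\frac{3r}N}-\frac rN-\frac{2500(3\log\bar n+10)}T\Big)\mathrm{OPT}.
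$$
By the choice of parameters, $3\gamma=\varepsilon/4$, the two terms involving $N$ sum to at most $\varepsilon/4$, and the last term is at most $\varepsilon/2$. This proves the approximation guarantee.

The algorithm uses one round for the singletons and $T=O(\varepsilon^{-1}\log n)$ further rounds, each with at most $(n+1)N$ queries. The running time follows from Appendix B.2. ∎

## References

- Z. Allen-Zhu and L. Orecchia. Using optimization to break the epsilon barrier: A faster and simpler width-independent algorithm for solving positive linear programs in parallel. *SODA*, 2015.
- E. Balkanski and Y. Singer. The adaptive complexity of maximizing a submodular function. *STOC*, 2018.
- E. Balkanski, A. Rubinstein, and Y. Singer. An exponential speedup in parallel running time for submodular maximization without loss in approximation. *SODA*, 2019a.
- E. Balkanski, A. Rubinstein, and Y. Singer. An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model. *STOC*, 2019b.
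- S. Bubeck, N. Devanur, Z. Huang, and R. Niazadeh. Online auctions and multi-scale online learning. *EC*, 2017.
- G. Calinescu, C. Chekuri, M. Pál, and J. Vondrák. Maximizing a monotone submodular function subject to a matroid constraint. *SIAM Journal on Computing*, 2011.
- C. Chekuri and K. Quanrud. Submodular function maximization in parallel via the multilinear relaxation. *SODA*, 2019a.
- C. Chekuri and K. Quanrud. Parallelizing greedy for submodular set function maximization in matroids and beyond. *STOC*, 2019b.
- C. Chekuri, J. Vondrák, and R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. *FOCS*, 2010.
- L. Chen, H. Luo, and C.-Y. Wei. Impossible tuning made possible: A new expert algorithm and its applications. *COLT*, 2021.
- A. Cutkosky. Artificial constraints and hints for unbounded online learning. *COLT*, 2019.
- J. Diakonikolas and G. Kornowski. Nearly-tight oracle complexity of packing and covering linear programs. arXiv:2611.30805, 2026.
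- A. Ene and H. L. Nguyen. Submodular maximization with nearly-optimal approximation and adaptivity in nearly-linear time. *SODA*, 2019.
- A. Ene, H. L. Nguyen, and A. Vladu. Submodular maximization with matroid and packing constraints in parallel. *STOC*, 2019.
- M. Fahrbach, V. Mirrokni, and M. Zadimoghaddam. Submodular maximization with nearly optimal approximation, adaptivity and query complexity. *SODA*, 2019.
- Y. Filmus and J. Ward. Monotone submodular maximization over a matroid via non-oblivious local search. *SIAM Journal on Computing*, 2014.
- H. Hassani, M. Soltanolkotabi, and A. Karbasi. Gradient methods for submodular maximization. *NeurIPS*, 2017.
- M. Jaggi. Revisiting Frank–Wolfe: Projection-free sparse convex optimization. *ICML*, 2013.
- W. Li, P. Liu, and J. Vondrák. A polynomial lower bound on adaptive complexity of submodular maximization. *STOC*, 2020.
- Y. Malitsky and M. K. Tam. A forward-backward splitting method for monotone inclusions without cocoercivity. *SIAM Journal on Optimization*, 2020.
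- G. L. Nemhauser and L. A. Wolsey. Best algorithms for approximating the maximum of a submodular set function. *Mathematics of Operations Research*, 1978.
- G. L. Nemhauser, L. A. Wolsey, and M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. *Mathematical Programming*, 1978.
- A. Rakhlin and K. Sridharan. Optimization, learning, and games with predictable sequences. *NeurIPS*, 2013.
- V. Syrgkanis, A. Agarwal, H. Luo, and R. E. Schapire. Fast convergence of regularized learning in games. *NeurIPS*, 2015.
- T. Tsuchiya, H. Luo, and S. Ito. Scale-invariant fast convergence in games. arXiv:2602.11857, 2026.
- Q. Zhang, Z. Deng, Z. Chen, H. Hu, and Y. Yang. Stochastic continuous submodular maximization: Boosting via non-oblivious function. *ICML*, 2022.

## Appendix A. Regret Analysis of Optimistic Mirror Ascent

**Proof of Lemma 4.** Set $y^0=u$, $\hat c^{\,-1}=0$ and $\Delta^t=\hat c^{\,t}-\hat c^{\,t-1}$, so that $\Delta^0=0$. For $t\ge1$, condition (1) and the three-point identity for Bregman divergences give
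$$
\eta\langle\hat c^{\,t}+\Delta^t,y-y^{t+1}\rangle\le D(y,y^t)-D(y,y^{t+1})-D(y^{t+1},y^t)+M/T.
$$
This also holds for $t=0$, because $y^1=y^0$ and $\hat c^{\,0}+\Delta^0=0$.

Since $\hat c^{\,t}=\hat c^{\,t+1}-\Delta^{t+1}$, the inner product on the left equals
$$
\langle\hat c^{\,t+1},y-y^{t+1}\rangle-\langle\Delta^{t+1},y-y^{t+1}\rangle+\langle\Delta^t,y-y^t\rangle-\langle\Delta^t,y^{t+1}-y^t\rangle .
$$
Summing over $t=0,\dots,T-1$ and telescoping gives
$$
\begin{aligned}
\eta\sum_{t=1}^T\langle\hat c^{\,t},y-y^t\rangle\le{}&D(y,u)+M+\big[\eta\langle\Delta^T,y-y^T\rangle-D(y,y^T)\big]\\
&+\sum_{t=1}^{T-1}\big[\eta\langle\Delta^t,y^{t+1}-y^t\rangle-D(y^{t+1},y^t)\big].
\end{aligned}
$$

*The first bracket.* We have $|\Delta_a^T|\le B_a$, so $\eta\langle\Delta^T,y-y^T\rangle\le\frac12\langle B,y+y^T\rangle$. Expanding $D(y,y^T/2)\ge0$ gives $D(y,y^T)\ge\frac12\langle B,y^T\rangle-(\log2)\langle B,y\rangle$. The first bracket is therefore at most $2\langle B,y\rangle$.

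*The remaining brackets.* The second derivative of $s\log s$ is at least $1/(2y_a^t)$ on $(0,2y_a^t]$. Since $y^{t+1}\le2y^t$, this gives $D(y^{t+1},y^t)\ge P^t/4$. Also,
$$
\eta\langle\Delta^t,y^{t+1}-y^t\rangle\le\eta\sqrt{V^tP^t}\le2\eta^2V^t+P^t/8 .
$$
Each remaining bracket is thus at most $2\eta^2V^t-P^t/8$. Dividing by $\eta$ completes the proof. ∎

## Appendix B. Deferred Proofs from Section 3

### B.1 Proof of Lemma 3

Let $W=\sum_ig_i(x)(x_i'-x_i)^2/x_i$. We pass from $x$ to $x'$ through the point $\tilde x$ with $\tilde x_i=\max\{x_i',x_i/2\}$. The first move changes each coordinate by at most a factor two, and we control it with the Jacobian. The second move contains the large decreases, and we control it with function values.

**Step 1: from $x$ to $\tilde x$.** Let $q=\tilde x-x$, so that $|q_j|\le|x'_j-x_j|$. For $s\in[0,1]$, let $v=x+sq$. Then $v\ge x/2$ and $x'\le\tilde x\le2v$. Write $H=H(v)$. By Cauchy–Schwarz and Lemma 1(a),
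$$
\Big(\frac d{ds}\sqrt{g_i(v)}\Big)^2=\frac{(Hq)_i^2}{4g_i(v)}\le\frac{(Hv)_i}{4g_i(v)}\sum_jH_{ij}\frac{q_j^2}{v_j}\le\frac12\sum_jH_{ij}\frac{q_j^2}{v_j}.
$$
Multiply by $x_i'\le2v_i$ and sum over $i$. The symmetry of $H$ and Lemma 1(a) give
$$
\sum_ix_i'\Big(\frac d{ds}\sqrt{g_i(v)}\Big)^2\le\sum_j(Hv)_j\frac{q_j^2}{v_j}\le2\sum_jg_j(v)\frac{q_j^2}{v_j}\le8eW .
$$
The last step uses $v\ge x/2$ and $g(v)\le g(x/2)\le2e\,g(x)$, from Lemma 1(b). Integrating over $s$ and applying Jensen's inequality, we obtain
$$
\sum_ix_i'\Big(\sqrt{g_i(\tilde x)}-\sqrt{g_i(x)}\Big)^2\le8eW.\tag{8}
$$

**Step 2: from $\tilde x$ to $x'$.** Let $p=\tilde x-x'\ge0$. It is supported on $I=\{j:x_j'<x_j/2\}$, where $p_j\le x_j/2$. Since $g(x')\ge g(\tilde x)$, we have
$$
\sum_ix_i'\Big(\sqrt{g_i(x')}-\sqrt{g_i(\tilde x)}\Big)^2\le\langle g(x')-g(\tilde x),x'\rangle=\langle g(x'),x'\rangle-\langle g(\tilde x),\tilde x\rangle+\langle g(\tilde x),p\rangle .
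$$
By Lemma 1(c) and $\Phi(x')\le\Phi(\tilde x)$, the right side is at most
$$
\int_0^1e^{z-1}\big[\Phi(z\tilde x)-\Phi(zx')\big]\,dz+\langle g(\tilde x),p\rangle.\tag{9}
$$
For $s,z\in[0,1]$ we have $zx'+szp\ge sz\tilde x$. Since $\mu$ is nonincreasing, Lemma 1(b) gives
$$
\Phi(z\tilde x)-\Phi(zx')=\int_0^1z\langle\mu(zx'+szp),p\rangle\,ds\le\int_0^z\langle\mu(\zeta\tilde x),p\rangle\,d\zeta\le e\,\langle g(\tilde x),p\rangle .
$$
Hence (9) is at most $\big(e(1-1/e)+1\big)\langle g(\tilde x),p\rangle=e\,\langle g(\tilde x),p\rangle$. Now $g(\tilde x)\le g(x/2)\le2e\,g(x)$, and $x_j\le4(x_j'-x_j)^2/x_j$ for $j\in I$. Therefore
$$
\sum_ix_i'\Big(\sqrt{g_i(x')}-\sqrt{g_i(\tilde x)}\Big)^2\le e^2\sum_{j\in I}g_j(x)x_j\le4e^2W.\tag{10}
$$

By (8) and (10), the left side of Lemma 3 is at most $2(8e+4e^2)W\le103\,W$. ∎

### B.2 Computing the update

**The exact maximizer satisfies (1).** Let $y^\dagger$ maximize $J^t$ over $\mathcal Y$. First-order optimality gives the second condition in (1), with $0$ in place of $M/T$.

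Suppose that $y_a^\dagger>e^{2\eta}y_a^t$ for some $a$. Since $2\hat c_a^{\,t}-\hat c_a^{\,t-1}\le2B_a$, we have
$$
\partial_aJ^t(y^\dagger)\le2\eta B_a-B_a\log(y_a^\dagger/y_a^t)<0 .
$$
Also $y_a^\dagger>y_a^t\ge\gamma u_a$. Because $\mathcal K$ is down-closed, lowering this coordinate slightly keeps the point in $\mathcal Y$. Doing so increases $J^t$, a contradiction. Hence $y^\dagger\le e^{2\eta}y^t\le\frac32y^t$.

**An approximate maximizer suffices.** Work in the coordinates $y_a/d_i$, in which $\mathcal Y\subseteq[\gamma/\bar n,1]^{\bar n}$. On $\mathcal Y$, the function $-J^t/M$ has a diagonal Hessian with entries in $[1/n,\,2\bar n/\gamma]$. Its gradient is bounded by a polynomial in $n$ and $1/\varepsilon$.

It follows that $\max_{y\in\mathcal Y}\langle\nabla J^t(y'),y-y'\rangle/M$ is a Lipschitz function of $y'\in\mathcal Y$, with a polynomially bounded constant. It vanishes at $y^\dagger$. So there is an inverse polynomial $\rho\le\gamma/(2\bar n)$ such that every point of $\mathcal Y$ within distance $\rho$ of $y^\dagger$ satisfies both conditions in (1).

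**Finding such a point.** For a convex function with $\beta$-Lipschitz gradient on a compact convex set of diameter $\Lambda$, $k$ Frank–Wolfe steps reach error at most $2\beta\Lambda^2/(k+2)$, using one linear optimization per step (Jaggi, 2013). Here $\beta\le2\bar n/\gamma$ and $\Lambda^2\le\bar n$. By $(1/n)$-strong convexity, polynomially many steps bring the iterate within distance $\rho$ of $y^\dagger$.

To maximize a linear function over $\mathcal Y$, it suffices to maximize it over $\widetilde{\mathcal K}$. For that, keep the copy with the largest coefficient for each element, and make one call to the linear optimization routine for $\mathcal K$. No step queries $f$. ∎
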